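\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb Z}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On crosscap numbers under $1$--dominations between knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notations}

Throughout, knots lie in $S^3$, $3$--manifolds are compact, connected and oriented, and surfaces are compact but may be non-orientable.

Let $E(k)$ denote the exterior of a knot $k$. One writes $k\ge k'$, and says that $k$ \emph{$1$--dominates} $k'$, when some proper map $E(k)\to E(k')$ has degree one. A general problem is to decide which measures of the complexity of a knot respect this order, see \cite{BBRW}. The model case is the Seifert genus. Gabai \cite{Ga} proved that singular orientable surfaces do no better than embedded ones, so $k\ge k'$ implies $g(k)\ge g(k')$. Simon asked whether an epimorphism of knot groups is enough for this conclusion, and S\'anchez-Peralta \cite{SP} has recently shown that it is.

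The non-orientable counterpart of the genus is Clark's \emph{crosscap number} $\gamma(k)$ \cite{Cl}. It is the least first Betti number of a connected non-orientable surface in $S^3$ bounded by $k$, with the convention that $\gamma=0$ for the trivial knot. Hoste, Shanahan and Van Cott \cite{HSV} studied its behaviour under epimorphisms. For a proper epimorphism between the groups of two-bridge knots they proved $\gamma(k)\ge 3\gamma(k')-4$, and hence $\gamma(k)\ge\gamma(k')$. To our knowledge the latter inequality has remained open for general knots, both for epimorphisms and for $1$--dominations. Hughes and Kim \cite{HK} showed that it cannot be proved in Gabai's way, since every cable with even winding number bounds an immersed M\"obius band. This does not disprove it, because a singular surface in $E(k')$ need not be the image of an embedded spanning surface of a dominating knot.

We settle the question. The inequality holds for M\"obius bands, in spite of the examples of \cite{HK}, and from crosscap number two on no inequality of any kind survives.

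\begin{Theorem}\label{main}
(1) If $k\ge k'$ and $\gamma(k)\le1$, then $\gamma(k')\le\gamma(k)$.

(2) For any integers $a\ge2$ and $b$, there are knots $k\ge k'$, both of Gromov volume zero, with $\gamma(k)=a$ and $\gamma(k')\ge b$.
\end{Theorem}

The failure persists for hyperbolic knots, whose crosscap number is always at least two.

\begin{Theorem}\label{hyp}
For any integer $b$, there are hyperbolic knots $k\ge k'$ with $\gamma(k)=2$ and $\gamma(k')\ge b$.
\end{Theorem}

For closed manifolds the corresponding invariant is the $\Z_2$--Thurston norm \cite{JRT}. The formula of Bredon and Wood \cite{BW} shows that it can differ on homotopy equivalent lens spaces. The next corollary shows that Gabai's theorem has no mod $2$ analogue for hyperbolic manifolds either.

\begin{Corollary}\label{closed}
For any integer $b$, there is a degree one map $M\to N$ between closed hyperbolic $3$--manifolds with $H_2(M;\Z_2)\cong H_2(N;\Z_2)\cong\Z_2$, such that $M$ contains a closed non-orientable surface of genus $3$, while every closed non-orientable surface embedded in $N$ has genus at least $b$. In particular the generator of $H_2(N;\Z_2)$ is represented by a singular surface of genus $3$.
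\end{Corollary}

In \S2 we recall the results that we quote and bound the crosscap number from below in twist families. Theorem~\ref{main} is proved in \S3. The hyperbolic examples are built in \S4, which ends with an application to a question of McConkey on the Jones polynomial. We first set up notation.

\begin{Notation}\label{twist}
Let $V\subset S^3$ be an unknotted solid torus, $T=\partial V$, and $m,l\subset T$ its meridian and preferred longitude. The \emph{$(p,q)$--cable} of a knot winds $p$ times along it and $q$ times around it, and $T(p,q)$ is the $(p,q)$--cable of the trivial knot. The \emph{distance} of two slopes on a torus is their geometric intersection number.

Let $\tau\colon V\to V$ be the twist along a meridian disc with $\tau(l)=l+m$. For a knot $K\subset V$ put
$$K_n=\tau^{2n}(K)\subset S^3 .$$
If $Y$ is the exterior of $K$ in $V$, then $E(K_n)$ is the Dehn filling of $Y$ along the slope $l-2nm$ on $T$.
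\end{Notation}

\begin{Notation}\label{desat}
Let $\phi$ be a homeomorphism from $V$ onto a tubular neighborhood of a knot $J$ which preserves the orientation and the preferred longitude. There is a degree one map $E(J)\to\overline{S^3\setminus V}$ equal to $\phi^{-1}$ on the boundary. Together with $\phi^{-1}$ it gives $\phi(K)\ge K$ for every knot $K\subset V$. This $1$--domination is called a \emph{de-satellization} in \cite{BNW}; see also \cite{BBRW}.
\end{Notation}

\begin{Notation}
For a connected surface $G$ put
$$e(G)=2-\chi(G)-|\partial G|\ \ge 0 .$$
This number does not change when discs are removed from $G$. It is the first Betti number if $\partial G$ is one circle, and the genus if $G$ is closed and non-orientable. The words \emph{incompressible} and \emph{$\partial$--incompressible} always refer to embedded discs, so a one-sided incompressible surface need not be $\pi_1$--injective. A $3$--manifold with connected boundary of genus two is \emph{simple} if it is irreducible and $\partial$--irreducible, contains no incompressible torus, and every incompressible annulus in it is $\partial$--parallel.
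\end{Notation}

\section{Non-orientable surfaces in twist families}

Besides Property P \cite{KM} and Thurston's hyperbolization and Dehn surgery theorems \cite{Th}, we rely on the four results below.

\begin{Lemma}{\bf\cite{Te,BW}}\label{torus}
Let $r,s\ge2$ be coprime with $r$ even, and let $r/s=[a_0,\dots,a_t]$ be the regular continued fraction, with $a_t>1$. Add up the $a_i$ in order, omitting the next term whenever an addition leaves the sum even. The result is twice the crosscap number of $T(r,s)=T(s,r)$.
\end{Lemma}

\begin{Lemma}{\bf\cite{Si,JS}}\label{central}
Let $k$ be a non-trivial knot, $P=\pi_1(\partial E(k))$, and $X$ the JSJ piece of $E(k)$ which contains $\partial E(k)$. Suppose that $1\ne g\in P$ commutes with an element of $\pi_1(E(k))\setminus P$. Then $X$ is Seifert fibered, $g$ is a power of the regular fiber, and the centralizer of $g$ is $\pi_1(X)$. Moreover $X$ is a torus knot exterior, a cable space, or a composing space whose fiber is the meridian of $k$.
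\end{Lemma}

\begin{Lemma}{\bf\cite{Ka}}\label{imit}
Let $L$ be a pair of disjoint proper arcs in $M=B^3$, or one proper arc in $M=V$. There are a system of arcs $L^*\subset M$ with simple exterior and a degree one map $M\to M$ which sends $\partial M\cup N(L^*)$ homeomorphically onto $\partial M\cup N(L)$ and sends the exterior of $L^*$ to the exterior of $L$.
\end{Lemma}

For the fourth result, let $Y$ be a $3$--manifold with non-empty toral boundary whose interior is hyperbolic of finite volume. Cut the interior into convex ideal polyhedra \cite{EP} and truncate them, so that the truncation faces tile $\partial Y$. For a normal disc $D$ in one of the polyhedra, let $j(D)$ be the number of arcs of $\partial D\cap\partial Y$. The \emph{combinatorial area} of Casson and Lackenby is
$$a(D)=\sum_i\theta_i+\pi j(D)-2\pi ,$$
where the $\theta_i$ are the exterior dihedral angles at the points in which $\partial D$ crosses the interior edges.

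\begin{Lemma}{\bf\cite{La}, \cite[\S2]{FG}}\label{area}
A connected incompressible and $\partial$--incompressible surface $G\subset Y$ other than a sphere or a disc is isotopic to a normal surface, and then $\sum_D a(D)=-2\pi\chi(G)$. One has $a(D)\ge0$ for all normal discs. If $a(D)=0$, then either $j(D)=0$ and $D$ is a vertex link, or $j(D)=2$ and $D$ is a \emph{bigon}, that is, it cuts off one interior edge of the polyhedron.
\end{Lemma}

Normalization involves only embedded discs, and the other assertions are local. So $G$ is allowed to be one-sided in Lemma~\ref{area}.

We now turn to the lower bound. The move in the next lemma is the basic tool of \cite{BW} and \cite{Ru}.

\begin{Lemma}\label{move}
Let $s$ be an essential simple closed curve on a torus $T$, and $\beta$ an embedded arc which meets $s$ only in its two endpoints, and from opposite sides. Surgery on $s$ along $\beta$ gives one essential curve $s'$, which is at distance $2$ from $s$ and homologous to $s$ mod $2$. Conversely, any two slopes at distance $2$ are related in this way, and so cobound a M\"obius band with one hole in $T\times[0,1]$.
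\end{Lemma}

\begin{proof}
Choose coordinates $T=\mathbb R^2/\Z^2$ in which $s$ is the horizontal circle through $(0,0)$ and $\beta$ is the segment from $(0,0)$ to $(\frac12,1)$. The new curve runs up one copy of $\beta$, half a turn to the left, up the other copy, and half a turn to the right. So it is connected and its class is $(1,2)$. Any two slopes at distance $2$ are $(1,0)$ and $(1,2)$ in some basis, and the trace of the surgery is the required surface.
\end{proof}

Fix a Euclidean metric on $\partial Y$. For a slope or a union of essential curves $s$, let $\ell(s)$ be the total length of its geodesic representative.

\begin{Lemma}\label{length}
There is $\varepsilon>0$, depending only on $Y$, such that
$$\varepsilon\,\ell(\partial G)\le-\chi(G)$$
for every connected incompressible and $\partial$--incompressible surface $G\subset Y$ whose boundary is a non-empty union of essential curves.
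\end{Lemma}

\begin{proof}
Since $\partial Y$ is incompressible, $G$ is not a disc, and we may take it normal. The dihedral angles are finite in number, so $a(D)$ takes finitely many values in each bounded interval. Also $a(D)\ge\pi(j(D)-2)$. By Lemma~\ref{area} there is therefore $\delta>0$ such that $a(D)\ge\delta j(D)$ for every normal disc which is not a bigon. Hence at most $-2\pi\chi(G)/\delta$ of the arcs which make up $\partial G$ belong to such discs.

An arc of a bigon cuts off one corner of a truncation face. If two consecutive arcs of $\partial G$ both belong to bigons, these bigons share a side, so they run along the same edge and the two arcs turn around the same vertex. Let $d$ bound the diameters of the truncation faces in the universal cover of $\partial Y$. Then a lift of any string of consecutive bigon arcs stays within distance $d$ of one vertex. In particular no component of $\partial G$ consists of bigon arcs only, and a component with $j$ other arcs is homotopic to a curve of length at most $3dj$. Take $\varepsilon=\delta/(6\pi d)$.
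\end{proof}

\begin{Lemma}\label{lower}
Let $K\subset V$ be a knot with odd winding number whose exterior $Y$ in $V$ is hyperbolic. There is a constant $C$ such that the following hold for every $n\ge1$.

(1) Every connected spanning surface $F$ of $K_n$ satisfies $n\le C(e(F)+1)$.

(2) With finitely many exceptional slopes, if a Dehn filling $N$ of $E(K_n)$ has $H_1(N;\Z_2)\ne0$, then every closed connected non-orientable surface $F\subset N$ satisfies $n\le C(e(F)+1)$.
\end{Lemma}

\begin{proof}
Write $\partial Y=T\sqcup T'$ and take $\varepsilon$ from Lemma~\ref{length}. In (2) let $r$ be the filling slope on $T'$. The slopes we exclude are those with $\varepsilon\ell(r)<1$.

A slope $s$ on $T$ which is homologous to $l$ mod $2$ has the form $2pm+ql$ with $q$ odd. Put $x(s)=p/q$. If two such slopes are at distance $2$, then $|pq'-p'q|=1$, and so
$$|x(s)-x(s')|\le1.\leqno(*)$$
There is also a constant $C_0$ with $|x(s)|\le|p|\le C_0\ell(s)$ for all such $s$.

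Let $B=e(F)$. Call a connected properly embedded surface $G\subset Y$ \emph{admissible} if its boundary curves are essential and

(i) $\partial G\cap T$ consists of an odd number of curves, whose slope $s$ is homologous to $l$ mod $2$;

(ii) $\partial G\cap T'$ has at most one component, or we are in case (2) and its slope is $r$;

(iii) $e(G)+|x(s)+n|\le B$.

\medskip
\noindent{\bf Claim 1.\;} Admissible surfaces exist.

\begin{proof}
Let $c$ be the core of the solid torus attached along $T$. Its linking number with $K_n$ is odd. In (1) it follows that $F$ has odd intersection number with $c$. In (2) it follows that $c$ generates $H_1(N;\Z_2)\cong\Z_2$. The one-sided surface $F$ meets some loop exactly once, so again it has odd intersection number with $c$. Arrange that $F$ meets the filling solid tori in meridian discs. Then $G=F\cap Y$ satisfies (i) and (ii), with $e(G)=B$ and $x(s)=-n$.
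\end{proof}

Choose an admissible $G$ for which the pair $(e(G),|\partial G|)$ is lexicographically least.

\medskip
\noindent{\bf Claim 2.\;} $G$ is incompressible and $\partial$--incompressible.

\begin{proof}
Suppose $G$ compresses. Compress it and keep the component which has an odd number of boundary curves on $T$. If the compressing curve is non-separating, $e$ drops by $2$. If it is separating, neither $e$ nor $|\partial G|$ increases, and one of them drops, because the discarded side was not a disc. In both cases we get a smaller admissible surface. So $G$ is incompressible.

Suppose $D$ is a $\partial$--compressing disc, with $\partial D=\alpha\cup\beta$, where $\alpha$ is an essential arc of $G$. The arc $\beta$ lies in one of the annuli $A$ into which $\partial G$ cuts a torus $T_*\in\{T,T'\}$. There are three cases.

(a) The arc $\beta$ cuts a disc $D'$ off $A$. By incompressibility the boundary of $D\cup D'$ bounds a disc in $G$. Then $\alpha$ is inessential, a contradiction.

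(b) The arc $\beta$ spans $A$ and joins two different components of $\partial G$. The $\partial$--compression keeps $G$ connected and merges these components into the boundary of the disc obtained by cutting $A$ along $\beta$. Cap off with this disc and push it into $Y$. The new surface is admissible, with the same $e$ and two boundary curves fewer, a contradiction.

(c) The arc $\beta$ spans $A$ and has both ends on one component of $\partial G$. Then this is the only component on $T_*$. By Lemma~\ref{move} the $\partial$--compression replaces it by one essential curve at distance $2$, in the same class mod $2$. The new surface is connected, since this curve contains both copies of $\alpha$. Its Euler characteristic is $\chi(G)+1$, so $e$ drops by $1$. Conditions (i) and (ii) persist, and so does (iii) by $(*)$. This is again a contradiction.
\end{proof}

Let $G$ have $j\ge1$ boundary curves on $T$ and $j'$ on $T'$. By Claim 2 and Lemma~\ref{length},
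$$\varepsilon j\,\ell(s)+\varepsilon\,\ell(\partial G\cap T')\le e(G)-2+j+j'.$$
By (ii), either $j'\le1$ or $\varepsilon\ell(\partial G\cap T')\ge j'$. In both cases $\varepsilon j\ell(s)\le B+j$, so $\varepsilon\ell(s)\le B+1$. Now (iii) gives
$$n\le B+|x(s)|\le(1+C_0/\varepsilon)(B+1).$$
This proves Lemma~\ref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with part (1). Suppose that $k$ bounds a M\"obius band $F$, which we regard as properly embedded in $E(k)$. Take a base point on $\partial F$. Let $\mu$ be the meridian of $k$ and $u$ a generator of $\pi_1(F)$. Then $\mu$ and $u^2=[\partial F]$ form a basis of $\pi_1(\partial E(k))$. The next lemma gives a property of embedded bands which passes to quotients of the knot group.

\begin{Lemma}\label{cyclic}
The group $\pi_1(E(k))/\nc{u,\mu^2}$ is cyclic.
\end{Lemma}

\begin{proof}
Let $J$ be the core of $F$, and $X$ a regular neighborhood of $\partial E(k)\cup F$ in $E(k)$. Then $X\cup N(k)$ is a solid torus with core $J$, in which $k$ has winding number $2$, and $E(k)=X\cup E(J)$. We have
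$$\pi_1(X)=\langle\mu,u\mid[\mu,u^2]=1\rangle,$$
so $\pi_1(X)/\nc u$ is infinite cyclic, generated by $\mu$. The meridian of $J$ is homologous in $X$ to $\pm2\mu$. Hence it is trivial in $\pi_1(E(k))/\nc{u,\mu^2}$. Since it normally generates $\pi_1(E(J))$, that whole subgroup is killed, and the quotient is generated by $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Let $f\colon E(k)\to E(k')$ be a proper map of degree one. We may assume that $k'$ is non-trivial. Since $f_*$ is onto $\Gamma=\pi_1(E(k'))$, the knot $k$ is non-trivial too, so $\gamma(k)=1$. We have to show that $k'$ bounds a M\"obius band.

The map $f$ has degree one on the boundary, so $\mu'=f_*(\mu)$ and $h=f_*(u^2)$ form a basis of $P=\pi_1(\partial E(k'))$. The element $\mu'$ normally generates $\Gamma$, so by Property P it is a meridian of $k'$. Put $u'=f_*(u)$. As $h=u'^2$ is primitive in $P$, the element $u'$ is not in $P$, and it commutes with $h$.

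By Lemma~\ref{central}, the JSJ piece $X'$ containing $\partial E(k')$ is Seifert fibered with regular fiber $h$, and $u'\in\pi_1(X')$. (Compare \cite[Lemma 2.6]{BNW} and \cite{HK}.) Since $h$ is not a meridian, $X'$ is a torus knot exterior or a cable space. The image of $u'$ in the orbifold group $\pi_1(X')/\langle h\rangle$ has order exactly $2$, so the base orbifold has a cone point of even order $2p$. Thus $k'$ is the $(2p,q)$--cable of a knot $J'$, which may be trivial. It remains to show that $p=1$.

Write $E(k')=X_0\cup E(J')$, where $X_0$ is the cable space. Its base is an annulus with one cone point, so
$$\pi_1(X_0)/\langle h\rangle=\langle x,y\mid x^{2p}=1\rangle,$$
where $y$ is the boundary circle under $\partial E(J')$ and $xy$ is the boundary circle under $\partial E(k')$. As $\mu'$ and $h$ generate $P$, the image of $\mu'$ is conjugate to $(xy)^{\pm1}$. By van Kampen's theorem
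$$\Gamma/\nc h=\langle x\mid x^{2p}=1\rangle*A,$$
where $A$ is the fundamental group of the $q/2p$--surgery on $J'$, and $y$ now denotes an element of $A$. The image of $u'$ is conjugate to $x^p$, because the base of $X'$ has only one cone point of even order.

We claim that $y\ne1$ in $A$. Otherwise $A\cong\Gamma/\nc{h,\mu'}$ is trivial. Then $J'$ is trivial by Property P, and $|q|=|A|=1$. This makes $k'$ trivial, contrary to assumption.

Let $d\in\{2,3,\dots,\infty\}$ be the order of $y$ in $A$, and suppose $p\ge2$. In the triangle group
$$\Delta=\langle x,y\mid x^p=y^d=(xy)^2=1\rangle,$$
where the relation $y^d=1$ is omitted if $d=\infty$, the element $y$ has order $d$. Therefore
$$\Gamma/\nc{u',\mu'^2}=\Delta*_{\langle y\rangle}A$$
contains $\Delta$. A triangle group is never cyclic. But the left side is a quotient of the cyclic group of Lemma~\ref{cyclic}. This contradiction shows $p=1$, so $k'$ is a $(2,q)$--cable and bounds a M\"obius band.
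\end{proof}

For part (2), the point is that the slope $l+2nm$ is expensive to cap off in the exterior of the trivial knot, whereas it bounds a M\"obius band in the exterior of $T(2,n)$.

\begin{Lemma}\label{klein}
Suppose that a knot $K\subset V$ and the curve $l\subset T$ cobound a M\"obius band with one hole $F_0\subset V$. For every odd $n\ge3$, the satellite of $T(2,n)$ with pattern $K_n$ bounds a Klein bottle with one hole and $1$--dominates $K_n$.
\end{Lemma}

\begin{proof}
Let $\phi$ be as in Notation~\ref{desat}, with $J=T(2,n)$. Then $\phi(K_n)\ge K_n$. The surface $\phi\tau^{2n}(F_0)$ is bounded by $\phi(K_n)$ and by the curve $\phi(l+2nm)\subset\partial E(J)$. This curve has the cabling slope $2n$ of $T(2,n)$, so it bounds a M\"obius band in $E(J)$. The union of the two surfaces is a Klein bottle with one hole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Let $K$ be a curve of slope $2m+3l$ on a torus parallel to $T$ inside $V$. This slope is at distance $2$ from $l$, so Lemma~\ref{move} provides the surface $F_0$ of Lemma~\ref{klein}. Here $K_n=T(3,6n+2)$. Since $(6n+2)/3=[2n,1,2]$, Lemma~\ref{torus} gives
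$$\gamma(K_n)=\tfrac12(2n+2)=n+1 .$$
Fix an odd $n\ge\max\{3,b\}$ and put $k'=K_n$. The satellite in Lemma~\ref{klein} is the $(3,6n+2)$--cable $k_0$ of $T(2,n)$. So $k_0\ge k'$ and $\gamma(k_0)\le2$. By part (1), $\gamma(k_0)=2$.

Let $k_i$ be the connected sum of $k_0$ with $i$ trefoils. A connected sum $1$--dominates its summands, so $k_i\ge k'$. The trefoil bounds a M\"obius band, so $\gamma(k_{i+1})\le\gamma(k_i)+1$. A spanning surface $F$ gives a presentation of the first homology of the double branched cover with $b_1(F)$ generators \cite{GL}, and for $k_i$ this homology contains $\Z_3^i$. So $\gamma(k_i)\ge i$. The sequence $\gamma(k_i)$ thus starts at $2$, rises by at most $1$ at each step and is unbounded. It therefore takes the value $a$. The exteriors of all these knots are graph manifolds, so their Gromov volumes vanish.
\end{proof}

\section{Hyperbolic construction}

We shall re-embed the surfaces of Lemma~\ref{klein} so that their complements become simple. The following gluing lemma, which is of the kind used by Myers \cite{My}, then gives hyperbolicity.

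\begin{Lemma}\label{glue}
Let $M=H\cup_S Z$, where $S$ is a closed surface of genus two and $Z$ is simple, and let $K\subset S$ be a simple closed curve. Assume one of the following.

(1) $M=S^3$, $H$ is a handlebody, and $K$ represents $v^2u^2$ in $\pi_1(H)=\langle v\rangle*\langle u\rangle$.

(2) $M=V$, $H$ is a collar of $T$ with one $1$--handle attached, and $K$ represents $lu^2$ in $\pi_1(H)=\pi_1(T)*\langle u\rangle$.

Then the exterior $E$ of $K$ in $M$ is hyperbolic.
\end{Lemma}

\begin{proof}
The element $K$ is cyclically reduced of length two in the free product. So it is not a proper power, and in case (2) it is not conjugate into $\pi_1(T)$. Nor does it lie in a proper free factor of $\pi_1(H)$. Indeed, by the theorems of Kurosh and Grushko such a factor would have to be infinite cyclic, hence generated by $K$, and the complementary factor $\pi_1(H)/\nc K$ would be $\Z$ or $\Z^2$. But this quotient is a non-trivial amalgamated product, so it is not abelian.

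Let $\Sigma=S\cap E$. It cuts $E$ into a copy of $H$ and a copy of $Z$. It is incompressible in $Z$, since $S$ is and $K$ is essential in $S$. It is incompressible in $H$, since a compressing disc would put $K$ in a proper free factor. So $E$ is irreducible and $\pi_1(Z)$ injects into $\pi_1(E)$. Thus $\pi_1(E)$ contains the group of a closed surface of genus two, and $E$, which has non-empty boundary, is not Seifert fibered. By hyperbolization it is enough to show that every incompressible torus $R\subset E$ is $\partial$--parallel.

Isotope $R$ to meet $\Sigma$ transversely in as few circles as possible. If $R\cap\Sigma=\emptyset$, then $R\subset H$ because $Z$ is simple. This happens only in case (2), with $R$ parallel to $T$. Otherwise $\Sigma$ cuts $R$ into incompressible annuli, lying alternately in $H$ and in $Z$.

Each annulus in $Z$ is parallel to an annulus $A'\subset S$. By minimality $A'\not\subset\Sigma$, so $K$ is a core of $A'$. Hence all circles of $R\cap\Sigma$ are parallel to $K$ in $S$.

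Now let $A$ be one of the annuli in $H$. Its boundary circles cobound an annulus $A'\subset S$. Since $H\subset S^3$, the torus $A\cup A'$ cuts a submanifold $U$ off $H$. As $A$ is incompressible, $U$ is irreducible and $\pi_1(U)$ injects into $\pi_1(H)$. The element $K$ lies in no subgroup $\Z^2$ of $\pi_1(H)$, so $A\cup A'$ compresses in $U$, and $U$ is a solid torus. Since $K$ is non-trivial and not a proper power, the core of $A'$ generates $\pi_1(U)$. So $A$ is parallel to $A'$, and by minimality $K\subset A'$ again.

On each side of $S$ the annuli of $R$ are therefore nested around $K$. The innermost annuli on the two sides have the same boundary, namely the two circles of $R\cap\Sigma$ next to $K$. Their union is all of $R$, and it is parallel to $\partial N(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
We first construct the target. By Lemma~\ref{imit} there is a proper arc in $V$ with simple exterior, and after an isotopy its endpoints lie on $l$. Let $H$ be the union of a collar $T\times[0,1]$ and a $1$--handle along this arc. Attach to the annulus $l\times[0,1]$ a band which runs through the handle and meets each cross-section in a diameter. Twist the band so that the resulting surface $F_0$ is non-orientable. Then $F_0$ is a M\"obius band with one hole, bounded by $l$ and by a knot $K$ on the genus two boundary component of $H$.

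Since $H$ deformation retracts to $T\cup F_0$, we are in case (2) of Lemma~\ref{glue}, with $u$ a one-sided curve of $F_0$. So the exterior of $K$ in $V$ is hyperbolic. The winding number of $K$ is odd, because $K$ is homologous to $l$ mod $2$. By the hyperbolic Dehn surgery theorem and Lemma~\ref{lower} (1), for all large odd $n$ the knot $k'=K_n$ is hyperbolic and $\gamma(k')\ge b$.

Next we construct the source. By Lemma~\ref{klein} there is a knot $k_0\ge k'$ bounding a Klein bottle with one hole $F$. View $F$ as a disc with two bands. A regular neighborhood $H_0$ of $F$ is then a ball together with neighborhoods of two arcs in the complementary ball. Apply Lemma~\ref{imit} to these arcs and glue the first ball back. We obtain a handlebody $H\subset S^3$ with simple exterior, and a degree one map $\rho\colon S^3\to S^3$ which sends $H$ homeomorphically onto $H_0$ and the exterior of $H$ to the exterior of $H_0$.

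Put $k=\rho^{-1}(k_0)$. Then $k\ge k_0\ge k'$, and $k$ bounds the Klein bottle with one hole $\rho^{-1}(F)$. The handlebody $H$ is an $I$--bundle over a slight enlargement of this surface. So $k$ is isotopic in $H$ to a curve on $\partial H$, and it represents $v^2u^2$ in a standard basis of $\pi_1(H)$. By Lemma~\ref{glue} (1), $k$ is hyperbolic. A knot bounding a M\"obius band is trivial, a torus knot or a cable, so $\gamma(k)=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
Take $k\ge k'=K_n$ as in the last proof, with $n\ge C(b+1)$, where $C$ is the constant of Lemma~\ref{lower}. The degree one map $f\colon E(k)\to E(k')$ is a homeomorphism on the boundary and an isomorphism on $H_1$. The Klein bottle spanning $k$ meets $\partial E(k)$ in an integral slope $r$, which is even since it is null-homologous mod $2$.

For odd $q$, let $M$ be the filling of $E(k)$ along $(rq+2)/q$, and $N$ the filling of $E(k')$ along the image slope. Then $f$ extends to a degree one map $M\to N$. Take $q$ so large that $M$ and $N$ are hyperbolic and the image slope is not exceptional in Lemma~\ref{lower} (2). Both manifolds have cyclic first homology of even order, so $H_2(\,\cdot\,;\Z_2)\cong\Z_2$ for both, and every closed non-orientable surface in $N$ has genus at least $b$.

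The slopes $r$ and $(rq+2)/q$ are at distance $2$. So $r$ bounds a M\"obius band in the filling solid torus of $M$, and this closes up the spanning surface of $k$ to a non-orientable surface of genus $3$. Being one-sided, it represents the generator of $H_2(M;\Z_2)$. A degree one map is onto in homology, so its image represents the generator of $H_2(N;\Z_2)$.
\end{proof}

\begin{Example}
For alternating knots, Kalfagianni and Lee \cite{KL} bounded $\gamma$ above and below by linear functions of the absolute values of the second and the penultimate coefficients of the Jones polynomial. McConkey \cite{Mc} showed that such bounds fail in general, using non-hyperbolic examples, and asked whether they hold for hyperbolic links. Lemma~\ref{lower} shows that there is no such upper bound for hyperbolic knots.

Let $K\subset V$ be the closure of the pseudo-Anosov $3$--braid $\sigma_1\sigma_2^{-1}$. Its exterior in $V$ is hyperbolic and its winding number is $3$. So $K_n$ is hyperbolic for large $n$, and $\gamma(K_n)\to\infty$. If a $3$--braid $\beta$ with exponent sum $w$ closes to a knot, the Jones polynomial of that knot is $t^{w/2}(t+t^{-1}+\operatorname{tr}\psi(\beta))$, where $\psi$ is the reduced Burau representation \cite{Bi}. The full twist acts as the scalar $t^3$, and $\operatorname{tr}\psi(\sigma_1\sigma_2^{-1})=1-t-t^{-1}$. Hence, up to $t\mapsto t^{-1}$, the Jones polynomial of $K_n$ is
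$$t^{6n-1}+t^{6n+1}-t^{12n-1}+t^{12n}-t^{12n+1},$$
and all its non-zero coefficients are $\pm1$.
\end{Example}

\end{document}
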